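\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pr}[1]{\mathbf P^{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sEnd}{\mathcal End\,}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Products of linear systems through fat points in $\pr2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rank of the multiplication map $H^0(F)\otimes H^0(G)\to H^0(F+G)$ is computed for every pair of nef divisors on the blow up of any six or fewer points of $\pr2$, and on the blow up of any seven points with nef anticanonical class. The configuration type of $n$ distinct points is shown to determine the ranks of all such maps for $n\le7$, but not for $n=8$. The ground field $k$ is algebraically closed, of any characteristic.
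\end{abstract}

\section{Introduction}

The problem treated here is that of multiplying two linear systems of plane curves with assigned base points. The terminology is explained in section \ref{bkgd}.

Let $X$ be the blow up of $n$ points of $\pr2$, with canonical class $K$, and let $E_0$ be the pullback of the class of a line. For divisor classes $F$ and $G$, consider
$$\mu_{F,G}:H^0(X,F)\otimes H^0(X,G)\to H^0(X,F+G).$$
Its image is the product $I(Z)_aI(Z')_b$ of homogeneous components of two fat point ideals. When $G=E_0$, these maps control the graded Betti numbers of $I(Z)$. The main theorem of Guardo and Harbourne \cite[Theorem 3.1]{GH} says that, for any six distinct points, $\mu_{F,E_0}$ has maximal rank for every nef $F$. It follows that the configuration type of the points determines the Betti numbers.

We allow both factors to be arbitrary, and then ask how many points can be allowed. There are three results.

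First, for any six points, possibly infinitely near, $\mu_{F,G}$ has maximal rank for all nef and big $F$ and $G$. It is in fact surjective unless $F^2=G^2=1$ and $F+G=-2K$. The other nef pairs are also determined, and the theorem of \cite{GH} is a special case (Theorem \ref{six}).

Second, for seven points with $-K$ nef, maximal rank can fail, but there is a closed formula. If $F$ and $G$ are nef and big, and not both equal to $-K$, the cokernel has dimension $h^1(F-G+(K\cdot G+2)K)$, computed as if the points were general (Theorem \ref{seven}).

Third, the configuration type determines the rank of every $\mu_{F,G}$ for any $n\le7$ distinct points. The same holds for any number of points lying on two cubics, with one exception: $|-K|$ is a pencil with a fixed part orthogonal to both $F$ and $G$ (Theorem \ref{type}). The exception really occurs for eight points (Example \ref{eight}), so seven is the exact bound. The conclusion also fails for nine points on a single smooth cubic (Example \ref{nine}). We do not obtain a closed formula for eight points, or for seven points with $-K$ not nef.

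The closest earlier work concerns $G=E_0$. Points on a conic were handled in \cite{Cat,H3}, six general points in \cite{Fi}, seven in \cite{H2} and eight in \cite{FHH}. The theorem of \cite{GH} was extended in \cite{GH2} to infinitely near points with $-K$ nef. The configuration types of seven and eight points are classified in \cite{GHM}. For other pairs, Fakhruddin \cite{Fa} proved surjectivity on smooth toric surfaces when $F$ is ample and $G$ is nef, and generators of the Cox rings of surfaces with $-K$ nef are studied in \cite{AP}.

For six points we descend through nef classes, which needs no list of configurations. For more points we express the kernel as the space of sections of a vector bundle, and deform the bundle. Several of the devices used are borrowed. They are Walter's control of restrictions to a curve through Serre duality \cite{W}, arguments with rigid sheaves in the style of Mukai and Kuleshov \cite{Ku}, a fiberwise form of the twist of Seidel and Thomas \cite{ST}, the minimal subcurves of \cite{CFHR}, and Beilinson's resolution of the diagonal \cite{Be}. Rigidity relative to a curve is a variant of an idea in \cite{R}. On K3 surfaces, Liu \cite{L} computes the cohomology of spherical bundles numerically by a different method.

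\section{Background}\label{bkgd}

Points may be infinitely near unless they are called distinct. The class group of $X$ has the usual basis $E_0,\dots,E_n$, with $-K=3E_0-E_1-\cdots-E_n$. For distinct points and $Z=\sum m_ip_i$, we have $I(Z)_a=H^0(aE_0-\sum m_iE_i)$. We write $s(F,G)=\dim\operatorname{cok}\mu_{F,G}$, and $A\le B$ when $B-A$ is effective. A nef class is \emph{big} if its square is positive. A class $e$ is \emph{exceptional} if $e^2=K\cdot e=-1$.

Following \cite{GH}, two ordered sets of distinct points have the same \emph{configuration type} if corresponding fat point ideals have the same Hilbert functions. Equivalently, every class has the same $h^0$ on the two blow ups. The type therefore determines the effective classes, their moving parts, the nef classes and the classes of curves of negative self-intersection. Replacing $F$ and $G$ by their moving parts does not change the rank of $\mu_{F,G}$.

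\begin{lem}\label{basic}
Assume $h^0(-K)\ge2$, and let $F\neq0$ be nef.
\begin{description}
\item[(a)] $F$ is effective. If $-K\cdot F\ge1$ then $h^1(F)=0$, and if $-K\cdot F\ge2$ then $|F|$ is base point free.
\item[(b)] If $F$ is big, then $h^1(-F)=h^1(F+K)=0$.
\item[(c)] If $|F|$ has no fixed components and is not composed with a pencil, then $F$ is big and $-K\cdot F\ge2$.
\item[(d)] If $F=aA$ is composed with a pencil $|A|$ without fixed components, then $\dim\ker\mu_{F,G}=a\,h^0(G-A)$. If also $A^2=0$ and $h^1(G)=0$, then $s(F,G)=a\,h^1(G-A)$.
\end{description}
\end{lem}

\begin{proof}
Part (a) is \cite[Corollary II.3 and Theorem III.1]{H1}. In (b), a member $A$ of $|F|$ is 1-connected, so $h^0(\cO_A)=1$ by Ramanujam's lemma, and $h^1(\cO_X)=0$.

In (c), $F$ is big, and $-K\cdot F\ge1$ because $-K$ moves. By (a) and (b), $h^0(F)-h^0(F+K)=-K\cdot F$. If this were 1, the map defined by $|F|$ would be constant on each anticanonical divisor, and its image would be a curve.

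For (d), use the exact sequence $0\to\cO(-A)^a\to H^0(F)\otimes\cO\to\cO(F)$, whose last map is onto if $A^2=0$.
\end{proof}

For $n\le7$, the Hodge index theorem and parity give $-K\cdot F\ge2$ for every nef $F\ne0$. A nef class that is not big is then a multiple of a \emph{conic}, meaning a nef class $f$ with $f^2=0$ and $-K\cdot f=2$.

\begin{lem}\label{restr}
Let $G$ be nef, big and base point free. Let $Z$ and $Z'$ be nonzero effective divisors with $Z+Z'=-K$ and $h^0(\cO_Z)=1$. Then $h^1(G-Z)$ is $1$ if $G\cdot Z'=0$, and is $0$ otherwise.
\end{lem}

\begin{proof}
By duality $h^1(-Z')=h^1(-Z)=0$, so $h^0(\cO_{Z'})=1$. Also $h^1(G-Z)=h^1(-G-Z')=h^0(\cO_{Z'}(-G))$, since $h^1(-G)=0$. A general section of $G$ embeds $\cO_{Z'}(-G)$ in $\cO_{Z'}$ as an ideal of colength $G\cdot Z'$. This ideal contains the constants exactly when the colength is $0$.
\end{proof}

The next lemma is the inductive step for six points.

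\begin{lem}\label{descent}
Let $n=6$, let $F$ be nef and big, and let $F'\le F$ be nef with $F'\ne F$. Then there is a nef $F''$ with $F'\le F''\le F$ and $(F-F'')^2<0$, such that $s(F,G)\le s(F'',G)$ for all nef and big $G$.
\end{lem}

\begin{proof}
Take $F''$ maximal among the nef classes with $F'\le F''\le F$ and $F''\ne F$. Let $Z$ be any member of $|F-F''|$, and let $\Gamma$ be a component of $Z$. Since $|F''|$ is base point free, the moving part of $F-\Gamma$ is at least $F''$. By maximality it equals $F''$. Thus $h^0(Z-\Gamma)=1$ and $h^0(F-\Gamma)=h^0(F-Z)$. As $h^1(F'')=0$, restriction gives an injection
\begin{equation}\label{inj}
H^0(Z,F)=H^0(F)/H^0(F-\Gamma)\hookrightarrow H^0(\Gamma,F).
\end{equation}
Multiplying by a general section of $F$, we get $h^0(\cO_Z)=1$.

Next, $h^1(\cO_Z)=h^0(K+Z)=0$. Otherwise $Z\ge-K$, and since $h^0(-K-E_6)\ge2$ we could choose $Z$ and $\Gamma=E_6$ with $h^0(Z-\Gamma)\ge2$. So every $\Gamma$ is smooth and rational, and \eqref{inj} gives $F\cdot Z\le F\cdot\Gamma$.

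Suppose $Z^2\ge0$. Then $h^0(Z)\ge Z^2+2$, so $F\cdot Z>0$. The inequality just proved forces every member of $|Z|$ to be a smooth rational curve. Now $|Z|$ cuts a complete series on each member, so it contains a pencil with simple base points. Blowing these up gives a $\pr1$-bundle over $\pr1$, which is impossible in Picard rank at least 7. Hence $Z^2<0$.

Riemann--Roch now gives $h^0(-K-Z)\ge1-Z^2\ge2$. So $G\cdot(-K-Z)>0$, and $h^1(G-Z)=0$ by Lemma \ref{restr}. Thus both $H^0(F)$ and $H^0(G)$ restrict onto the sections on $Z$. Multiplication on $Z$ is surjective: the kernel $M$ of $H^0(Z,F)\otimes\cO_Z\to\cO_Z(F)$ has $H^1(M)=0$, and $M(G)$ is a quotient of a sum of copies of $M$. It follows that multiplication by $Z$ maps $\operatorname{cok}\mu_{F'',G}$ onto $\operatorname{cok}\mu_{F,G}$.
\end{proof}

We now set up the deformation arguments. Let $T=\operatorname{Spec}k[[t]]$, and let $\cY\to T$ be a smooth projective family of surfaces with closed fiber $Y$. Let $\cC\subset\cY$ be a divisor with a trivialization $\cC\cong C\times T$. A flat lift $\cU$ of a sheaf $U$ on $Y$ is \emph{constant on $\cC$} if $\cU|_{\cC}\cong U|_C\times T$.

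\begin{lem}\label{lift}
If $H\cdot(K_Y+C)<0$ for some ample $H$, then every torsion free sheaf $U$ on $Y$ has a flat lift that is constant on $\cC$.
\end{lem}

\begin{proof}
First let $U$ be slope semistable for $H$. Then $\Ext^2(U,U(-C))$, which is dual to $\Hom(U,U(K+C))$, vanishes. Write $U=B/A$, where $B$ is a sum of negative powers of a relatively ample line bundle on $\cY$, restricted to $Y$. Take these powers so negative that $\Ext^1(B,U(-C))=0$, and that $B\to U|_C$ extends to a surjection from the natural lift of $B$ onto $U|_C\times T$. Then $A$ is locally free and $H^1(\sHom(A,U(-C)))=0$.

We lift the quotient $B\to U$ order by order, so that it induces the given quotient on $\cC$. At each step local lifts exist, and they form a torsor under $\sHom(A,U)$. The lifts on $\cC$ form a torsor under $\sHom(A,U|_C)$. So the lifts with the prescribed restriction form a torsor under $\sHom(A,U(-C))$, which has a global section. The result is a $T$-point of the Quot scheme.

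In general, let $U_1$ be the maximal destabilizing subsheaf, and let $U_2=U/U_1$. By induction on the rank, these have lifts $\cU_1,\cU_2$ that are constant on $\cC$. The given extension on $Y$ and the constant extension on $\cC$ glue to an extension on $Y\cup\cC$. It gives a class in $\Ext^1(\cU_2,\cU_1|_{Y\cup\cC})$. The ideal of $Y\cup\cC$ is isomorphic to $\cO(-\cC)$, so the obstruction to lifting this class to $\Ext^1(\cU_2,\cU_1)$ lies in $\Ext^2(\cU_2,\cU_1(-\cC))$. That module vanishes by Nakayama's lemma, because $\Hom(U_1,U_2(K+C))=0$.
\end{proof}

From now until the end of this section, $Y$ is a blow up of $\pr2$ with a fibration $\pi:Y\to\pr1$. The fibers are connected, of class $f$, and $-K=f+\Delta$ with $\Delta$ effective. We consider two cases.

In the \emph{genus one case}, $\Delta=0$. Then $n=9$, every $(-1)$-curve is a section, and $R^1\pi_*\cO=\cO(-1)$. The $(-2)$-curves are the components of the reducible fibers, and all other fibers are integral.

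In the \emph{conic case}, $f$ is a conic and $\Delta$ is a reduced chain of smooth rational curves meeting transversally. Then $R^1\pi_*\cO=0$.

In both cases $h^1(\cO_Z)=0$ for every proper subdivisor $Z$ of a fiber. In the conic case this also holds for the whole fiber.

A vector bundle $V$ is \emph{simple} if $h^0(\sEnd V)=1$, and \emph{rigid} if $h^1(\sEnd V)=0$. We call it \emph{$\Delta$-rigid} if the map $H^1(\sEnd V(-\Delta))\to H^1(\sEnd V)$ is zero. For $\Delta=0$ this means rigid. We call $V$ \emph{nonnegative} on a smooth rational curve if its restriction has no summand of negative degree.

If $V$ is simple and rigid, then $V|_D$ is simple for each anticanonical divisor $D$, since $H^1(\sEnd V(K))=0$. If $D$ is integral, then $V|_D$ is also stable. Indeed, a nonzero subsheaf $U$ of smaller rank has $\Hom(V|_D,U)=0$, so by duality $\chi(V^*\otimes U)=-\dim\Hom(U,V|_D)<0$.

\begin{lem}\label{modif}
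Let $V$ be $\Delta$-rigid, and let $E$ be a component of a reducible fiber. Write $V|_E=V'\oplus Q$, where $Q$ collects the summands of least degree, and let $V_1=\ker(V\to Q)$. Then $V_1$ is $\Delta$-rigid. In the genus one case, if $V$ is simple, then so is $V_1$, and the degrees occurring in $V|_E$ differ by at most one.
\end{lem}

\begin{proof}
Let $\cH=\sEnd V\cap\sEnd V_1$. There are exact sequences
$$0\to\cH\to\sEnd V\to\sHom(V',Q)\to0,\qquad 0\to\cH\to\sEnd V_1\to\sHom(Q(-E),V')\to0.$$
By the first, $H^1(\cH)$ injects into $H^1(\sEnd V)$. Hence $H^1(\cH(-\Delta))\to H^1(\cH)$ is zero. Since $\Delta\cdot E=E^2+2$, the summands of $\sHom(Q(-E),V')(-\Delta)$ have degree at least $-1$. So $H^1(\cH(-\Delta))$ maps onto $H^1(\sEnd V_1(-\Delta))$, and $V_1$ is $\Delta$-rigid.

Now let $\Delta=0$ and let $V$ be simple. Then $H^2(\sEnd V(-E))$ is dual to $\Hom(V,V(E-f))=0$. Thus $H^1(\sEnd V|_E)=0$, which is the claim about degrees. It follows that $\sHom(Q(-E),V')$ is a sum of copies of $\cO(-1)$, so $h^0(\sEnd V_1)=h^0(\cH)=1$.
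\end{proof}

When $Q$ has negative degree, we call $V_1$ the \emph{reduction} of $V$ along $E$. Then $\pi_*V_1=\pi_*V$, so $V_1$ contains the image of $\pi^*\pi_*V\to V$. If this image has full rank, every sequence of reductions terminates.

\begin{lem}\label{kernel}
Let $0\to A\to\pi^*P\to W\to0$ be an exact sequence of nonzero vector bundles.
\begin{description}
\item[(a)] In the genus one case, suppose that $P=\pi_*W$, that $R^1\pi_*W=0$, and that $W$ is simple and rigid. Then $A$ is simple and rigid.
\item[(b)] In the conic case, suppose that $W=\cO(F)$, with $F$ nef, big and base point free, and that $P$ is the sum of the summands of $\pi_*W$ of nonnegative degree. Then $A$ is $\Delta$-rigid and $H^1(\sHom(\pi^*P,A(-f)))=0$. On each irreducible fiber, the summands of $A$ have degree at least $-2$.
\end{description}
\end{lem}

\begin{proof}
Let $\cH\subset\sEnd\pi^*P$ be the sheaf of endomorphisms preserving $A$. There are exact sequences
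$$0\to\sHom(\pi^*P,A)\to\cH\to\sEnd W\to0,\qquad 0\to\sHom(W,\pi^*P)\to\cH\to\sEnd A\to0.$$

(a) Here $\pi_*A=0$ and $R^1\pi_*A=P(-1)$. Put $h=h^0(\sEnd P(-1))=h^1(\sEnd P(-1))$. The first sequence gives $h^0(\cH)=1$ and $h^1(\cH)\le h$. The map $H^i(\sHom(W,\pi^*P))\to H^i(\sEnd\pi^*P)$ is dual to the split surjection
$$H^{2-i}(\sEnd\pi^*P(-f))\to H^{2-i}(\sHom(\pi^*P,W(-f)))=H^{2-i}(\pr1,\sEnd P(-1)).$$
So $H^i(\sHom(W,\pi^*P))$ injects into $H^i(\cH)$ for all $i$, and it has dimension $h$ for $i=1$. The second sequence now gives $h^0(\sEnd A)=1$ and $h^1(\sEnd A)=0$.

(b) We have $h^1(F)=0$, and $h^1(F-f)\le1$ by Lemma \ref{restr}. Thus $\pi_*W=P\oplus\cO(-1)^\epsilon$ with $\epsilon\le1$. Hence $\pi_*A=0$ and $R^1\pi_*A=\cO(-1)^\epsilon$. So $A$ has $h^1\le1$ on each irreducible fiber, which bounds the degrees. Also $H^1(\sHom(\pi^*P,A(jf)))=0$ for $j\le0$, and therefore $H^1(\cH)=0$.

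The map $H^2(\sHom(W,\pi^*P)(-\Delta))\to H^2(\sEnd\pi^*P(-\Delta))$ is dual to the bijection $\Hom(P,P(-1))\to\Hom(P,\pi_*W(-1))$. So $H^1(\cH(-\Delta))$ maps onto $H^1(\sEnd A(-\Delta))$. Since $H^1(\cH)=0$, the bundle $A$ is $\Delta$-rigid.
\end{proof}

\begin{lem}\label{minimal}
Let $V$ be a vector bundle on an effective divisor $D$, with $H^1(D,V)\ne0$. Then there are a divisor $0<Z\le D$ with $h^0(\cO_Z)=1$, and a map $\varphi:V\to\omega_Z$ that is nonzero on every component of $Z$. If $D$ is anticanonical and $V$ is simple with $\chi(V)>0$, then $Z\ne D$.
\end{lem}

\begin{proof}
Take $Z$ minimal with $H^1(Z,V)\ne0$. By duality there is a nonzero $\varphi$. A map vanishing on a component $N$ factors through $\omega_{Z-N}$, so every nonzero map $V\to\omega_Z$ is nonzero on every component. Applying this to $u\varphi$ for $0\ne u\in H^0(\cO_Z)$ shows that $H^0(\cO_Z)$ injects into $H^0(\cO_N)=k$.

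For the last claim, suppose $Z=D$. Composing $\varphi:V\to\cO_D$ with a nonzero section of $V$ gives a nonzero, hence invertible, endomorphism. Then $V\cong\cO_D$, contrary to $\chi(V)>0$.
\end{proof}

We will use the following consequence. Suppose that the components of $D$ are smooth and rational, that $V$ is nonnegative on them, and that $H^1(D,V(A))\ne0$ for a divisor $A$. Then the divisor $Z$ obtained from $V(A)$ satisfies
\begin{equation}\label{ineq}
(K+Z)\cdot Z\ge A\cdot Z.
\end{equation}

In the conic case, call a deformation $\cY\to T$ of $Y$ \emph{admissible} if $\pi$, the components of $\Delta$, and the components of the reducible fibers all extend to it. Then $\Delta$ extends to a trivial family $\cD$. Every vector bundle on a chain of projective lines is a sum of line bundles \cite{DG}, and $H^1(\cO_\Delta)=0$. So a lift is constant on $\cD$ if and only if its restriction to $\cD$ is a sum of line bundles. This condition does not depend on the trivialization.

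\begin{prop}\label{conic}
Let $\cY$ be an admissible deformation, with generic fiber $\cY_\eta$.
\begin{description}
\item[(a)] Let $0\to A\to\pi^*P\to W\to0$ be an exact sequence of vector bundles on $Y$, with $H^1(\sHom(\pi^*P,A(-f)))=0$. Then it lifts to an exact sequence on $\cY$, with middle term $\pi^*P$, whose terms are constant on $\cD$.
\item[(b)] Let $V$ be $\Delta$-rigid and nonnegative on the irreducible fibers. If $\cV$ is a lift of $V$ that is constant on $\cD$, then $h^0(\cV_\eta)=h^0(V)$.
\end{description}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lift}, $A$ has a lift $\cA$ that is constant on $\cD$. The given map $A\to\pi^*P$ on $Y$ and the constant map on $\cD$ glue. The result extends to $\cY$, because $H^1(\sHom(A,\pi^*P)(-\Delta))$ is dual to the group assumed to vanish. Take the cokernel.

(b) First note that any two lifts $\cV,\cV'$ that are constant on $\cD$ are isomorphic. The obstruction to extending an isomorphism by one order lies in $H^1(\sEnd V)$. It vanishes in $H^1(\sEnd V|_\Delta)$, since $\sHom(\cV,\cV')$ is constant on $\cD$. So it is zero by $\Delta$-rigidity.

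By semicontinuity it suffices to prove $h^0(\cV_\eta)\ge h^0(V)$. Sequences of reductions of $V$ terminate, and we use induction on the length of one that cannot be continued.

Suppose $V$ is nonnegative on all components of all fibers. Let $D$ be a fiber and $N$ a component of it. Any $Z\le D$ with $h^0(\cO_Z)=1$ has $(K+Z)\cdot Z=-2$, so \eqref{ineq} gives $H^1(D,V)=0$. It also gives $H^1(D-N,V(-N))=0$. Otherwise we would find $Z\le D-N$ with $N\cdot Z\ge2$, and then $\chi(\cO_{Z+N})\le0$, which is impossible. So $H^0(D,V)$ maps onto $H^0(N,V)$ for each $N$, and $\pi^*\pi_*V\to V$ is surjective. Its kernel $A$ has $R\pi_*A=0$. By (a) there is a lift of $V$, constant on $\cD$, to which all sections of $V$ extend. This lift is isomorphic to $\cV$.

Now let $V_1$ be the reduction of $V$ along $E$, and let $\cE$ be the extension of $E$. We claim that $\cD+\cE$ is a trivial family, compatibly with its components. If $E\not\subset\Delta$, then $E\cdot\Delta=E^2+2\le1$. So $\Delta+E$ is a nodal curve without cycles, with at most three nodes on each component, and the claim is clear. If $E\subset\Delta$, then $2\cE$ retracts onto $\cE$, since $H^1(T_E(-E))=0$. The retractions form a torsor under the sections of $T_{\cE/T}(-\cE)$, which has degree at least 3. So we can choose one for which the intersections of $2\cE$ with the at most two neighboring components are fibers. Then $2\cE$ is the split double structure on $\pr1\times T$, with the neighbors glued along fibers. Each gluing depends on a unit, which we absorb by rescaling the neighbor; this is possible because it has at most one other node. The claim follows.

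Since $K+\Delta+E=-(f-E)$, Lemma \ref{lift} gives a lift of $V$ that is constant on $\cD+\cE$. By uniqueness, this lift is $\cV$. Put $\cV_1=\ker(\cV\to Q\times T)$, with $Q$ as in Lemma \ref{modif}. We have $\cV(-\cD-\cE)\subset\cV_1(-\cD)$, so $\cV_1|_{\cD}$ is computed from $\cV|_{\cD+\cE}$ and is constant. By Lemma \ref{modif} and induction,
$h^0(\cV_\eta)\ge h^0(\cV_{1,\eta})=h^0(V_1)=h^0(V)$.
\end{proof}

In the genus one case we can compare any two surfaces. Classes on them are identified through the bases $E_0,\dots,E_9$.

\begin{prop}\label{genusone}
Let $Y$ and $Y'$ be in the genus one case. Let $V$ and $V'$ be simple rigid bundles on them with the same Chern character, and with $c_1\cdot f>0$. If both are nonnegative on all $(-2)$-curves, then $h^0(V)=h^0(V')$.
\end{prop}

\begin{proof}
Let $C=E_9$ and $W=V(C)$. We first show that on each fiber $D$ the bundle $W$ is globally generated, with $H^1(D,W)=0$. If $D$ is integral, then $W|_D$ is stable of slope greater than 1. So it has no nonzero map to $\cO_D$, or to the dual of the ideal of a point. By duality this is what we need.

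Let $D$ be reducible. A divisor $Z$ from Lemma \ref{minimal} either equals $D$ or has $Z^2=-2$. So \eqref{ineq} with $A=C$ gives $H^1(D,W)=0$. Let $N$ be a component with $H^1(D-N,W(-N))\ne0$. Then \eqref{ineq} gives $Z\le D-N$ with $(Z+N)^2\ge2C\cdot Z$. This forces $Z+N=D$ and $C\cdot Z=0$, so $N$ is the component $N_0$ that meets $C$. Thus $W|_D$ is generated along every component other than $N_0$. Any remaining point $x$ is a smooth point of $D$ on $N_0$. The bundle $W|_D(-x)$ is simple, has positive degree, and is nonnegative on all components. If it had $H^1\ne0$, Lemma \ref{minimal} would give $Z\neq D$ with $Z^2\ge0$, which is impossible. So $W|_D$ is generated at $x$.

Let $A=\ker(\pi^*\pi_*W\to W)$. It is simple and rigid by Lemma \ref{kernel}(a), and its Chern character is determined by that of $V$. Since $C$ is a section,
$$A|_C=\ker(\pi_*W\to W|_C)=\pi_*V.$$
Define $A'$ on $Y'$ in the same way. It remains to show that $A$ and $A'$ have the same splitting type on $E_9$.

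Ordered 9-tuples of possibly infinitely near points are parametrized by an irreducible variety carrying a universal blow up. Choose an irreducible curve in it through the points of $Y$ and $Y'$ and through a general point. Apply Lemma \ref{lift} over the completions of its normalization at the first two points, with $C=E_9$ and $H$ close to $E_0$. After a field extension, we obtain bundles $B$ and $B'$ on a single surface, which has a smooth anticanonical curve $D$. They are simple and rigid, they have the same Chern character, and they have the splitting types of $A$ and $A'$ on $E_9$.

Now $\chi(B^*\otimes B')=\chi(\sEnd B)=1$. So there is a nonzero map $B\to B'$, or a nonzero map $B'\to B(K)\subset B$. By symmetry assume the first. It gives a map $B\to B'(-mD)$, with $m\ge0$, that is nonzero on $D$. As $D^2=0$, its restriction to $D$ is a nonzero map between stable bundles of the same slope, hence an isomorphism. Its determinant is thus a nonzero section of $\cO(-m\rk(B)D)$. Therefore $m=0$ and $B\cong B'$.
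\end{proof}

Our last lemma connects these bundles with multiplication maps.

\begin{lem}\label{bundle}
In the genus one case, let $F$ and $G$ be nef and big, with $2\le d=F\cdot f\le d'=G\cdot f$. Let $M=\ker(\pi^*\pi_*\cO(F)\to\cO(F))$ and $V=M(G)$.
\begin{description}
\item[(a)] $V$ is simple and rigid, of rank $d-1$ and fiber degree $\delta=(d-1)d'-d$. Its Chern character and the number $\rk\mu_{F,G}+h^0(V)$ depend only on the classes $F$ and $G$.
\item[(b)] Sequences of reductions of $V$ terminate, unless $d=d'=2$ and $\pi_*V=0$.
\item[(c)] If $\delta>0$ and $R^1\pi_*V\ne0$, then some fiber is a sum $Z+Z'$ of effective divisors with $G\cdot Z=F\cdot Z'=0$.
\end{description}
\end{lem}

\begin{proof}
(a) By Lemma \ref{basic}, $h^1(F+jf)=0$ for $j\ge-1$. So $R^1\pi_*\cO(F)=0$, and $P=\pi_*\cO(F)$ is globally generated, of rank $d$, with $\chi(P)=\chi(F)$. The same holds for $G$. Hence $H^0(F)\otimes H^0(G)$ maps onto $H^0(\pi^*P(G))$, and $\rk\mu_{F,G}=\chi(\pi^*P(G))-h^0(V)$. Now apply Lemma \ref{kernel}(a).

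(b) If $d\ge3$, then $V$ is stable of slope greater than 1 on a general fiber, so it is generated there. If $d=2$, then $V$ has rank one, and $\pi_*V\ne0$ when $d'>2$.

(c) Apply Lemma \ref{minimal} to a fiber $D$ with $H^1(D,V)\ne0$. We get $Z\ne D$ and $\varphi:M(G)\to\omega_Z$. As $h^1(\cO_Z)=0$, the group $H^1(Z,M)$ is the cokernel of $H^0(F)\to H^0(Z,F)$, which is $H^1(F-Z)$. Its dual $\Hom(M,\omega_Z)$ contains the products of $\varphi$ with the sections of $G$. These span a nonzero space, of dimension at least two if $G\cdot Z>0$. Lemma \ref{restr} now gives $G\cdot Z=0$ and $F\cdot(D-Z)=0$.
\end{proof}

\section{The Main Results}

We first treat six points, then seven, and then the dependence on the configuration type. We finish with the two examples.

\begin{thm}\label{six}
Let $X$ be the blow up of $n\le6$ points of $\pr2$, possibly infinitely near, and let $F$ and $G$ be nef.
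\begin{description}
\item[(a)] Suppose $F$ and $G$ are big. Then $\mu_{F,G}$ is surjective unless $n=6$, $F^2=G^2=1$ and $F+G=-2K$. In that case it is injective and $s(F,G)=1$.
\item[(b)] Suppose $F=af$ for a conic $f$. If $G$ is big, then $s(F,G)$ is $a$ when $G\cdot(K+f)=0$, and is $0$ otherwise. If $G=bf'$ for a conic $f'$, then $s(F,G)=ab\max(f\cdot f'-1,0)$.
\item[(c)] $\mu_{F,E_0}$ has maximal rank.
\end{description}
\end{thm}

\begin{proof}
By blowing up more points we may assume $n=6$. There are 27 exceptional classes, and all are effective. For each conic $f$, the class $-K-f$ is one of them. Part (b) follows from Lemmas \ref{basic}(d) and \ref{restr}, using Riemann--Roch for $bf'-f$.

For (a), let $f\le F$ be a conic. Repeated use of Lemma \ref{descent}, with $F'=f$, leads to a nef class that is not big and is at least $f$. It must be a multiple of $f$. So
\begin{equation}\label{chain}
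s(F,G)\le s(af,G)\quad\text{for some }a\ge1\text{ with }af\le F.
\end{equation}
The same lemma with $F'=0$ shows that every nonzero nef class is at least some conic; note that $F''\ne0$ there, since $(F-F'')^2<0$.

Assume $s(F,G)>0$. By \eqref{chain} and (b), $G\cdot(-K-f)=0$ for every conic $f\le F$. Put $d=-K\cdot F$ and $g=\chi(F+K)=h^0(F+K)$. We claim that for every exceptional class $e$,
\begin{equation}\label{claim}
F\cdot e+g\ge2\quad\Longrightarrow\quad G\cdot e=0.
\end{equation}
Let $c=-K-e$. Then $\chi(c)=2$ and $\chi(F-c)=F\cdot e+g-1$, and both classes have $h^2=0$. So $c$ has a nonzero moving part, and there is a conic $f\le c\le F$. Then $e\le-K-f$, which gives $G\cdot e=0$.

The exceptional classes orthogonal to the big class $G$ are pairwise orthogonal, so there are at most six. The 27 classes form 45 triples with sum $-K$, and each class lies in five triples. If $d\ge4$, every triple contains an $e$ with $F\cdot e\ge2$. Then \eqref{claim} gives at least nine classes orthogonal to $G$, a contradiction. So $d\le3$.

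By the Hodge index theorem and parity, either $F=-K$, or $d=3$ and $F^2=1$. In the first case $g=1$, and \eqref{claim} applies to all 27 classes, which is impossible. In the second case $F$ is conjugate to $E_0$ under the Weyl group. The six exceptional classes of degree 2 have orthogonal complement spanned by $-2K-E_0$. So $G$ is a multiple of $-2K-F$. By symmetry $G^2=1$, and hence $F+G=-2K$.

Conversely, for such a pair $h^0(F)=h^0(G)=3$ and $h^0(F+G)=10$, so $s(F,G)\ge1$. In \eqref{chain} we have $a+1=h^0(af)<h^0(F)$, so $a=1$ and $s(F,G)\le1$. This proves (a).

For (c) it remains to consider $F=af$ with $s(F,E_0)>0$. Then $f\cdot E_0=3$ by (b). So $h^0(E_0-f)=0$, and $\mu_{F,E_0}$ is injective by Lemma \ref{basic}(d).
\end{proof}

For seven points, Lemma \ref{basic}(d) again handles the nef classes that are not big. Also $s(-K,-K)=1$ when $-K$ is nef, since the image is $\operatorname{Sym}^2H^0(-K)$. The next theorem covers all other pairs.

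\begin{thm}\label{seven}
Let $X$ be the blow up of seven points, possibly infinitely near, with $-K$ nef. Let $X^\circ$ be the blow up of seven general points. Let $F$ and $G$ be nef and big on $X$, and not both equal to $-K$. Then
$$s(F,G)=h^1(X^\circ,A),\qquad\text{where }A=F-G+(K\cdot G+2)K.$$
If $A$ is effective on $X^\circ$, this is the number of exceptional classes $e$ with $F\cdot e=G\cdot(K+e)=0$. Otherwise it is $-\chi(A)$.
\end{thm}

\begin{proof}
The classes $F$ and $G$ are nef on $X^\circ$ as well. Suppose first that $X=X^\circ$. Let $\phi:X\to\pr2$ be the anticanonical double cover, and let $\sigma$ be its involution. Then $\sigma G=(K\cdot G)K-G$, so $A=F+\sigma G+2K$.

If $G\ne-K$, then $-K\cdot G\ge3$ by the Hodge index theorem and parity. Restricting to an integral anticanonical curve and using the base point free pencil trick gives $s(-K,G)=0$. By Lemma \ref{basic}(b), this proves the formula when one of the two classes is $-K$. So assume that neither is.

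The scheme $W=X\times_{\pr2}X$ is the union of the diagonal and the graph of $\sigma$. The ideal of the diagonal in $W$ is the line bundle $\phi^*(\phi_*\cO/\cO)=\cO(2K)$ on the graph. Put $M=\phi^*\Omega_{\pr2}(1)$. Pulling back Beilinson's resolution gives
$$0\to\cO(2K)\boxtimes\cO(K)\to\cO(K)\boxtimes M\to I_W\to0.$$
Twist by $\cO(F)\boxtimes\cO(G)$. The classes $F+K$ and $G+K$ have no higher cohomology. Neither does $M(G)$, because $s(-K,G)=0$. Finally $h^2(F+2K)=h^0(-K-F)=0$. So the twisted $I_W$ has $H^1=H^2=0$. The cokernel of $\mu_{F,G}$ is $H^1$ of the twisted ideal of the diagonal, and is therefore $H^1(F+\sigma G+2K)$.

For the explicit form, note that $h^2(A)=0$, which settles the case $h^0(A)=0$. If $A$ is effective, it is the sum of a nef class and the disjoint $(-1)$-curves $e$ with $A\cdot e<0$, each taken $-A\cdot e$ times. So $h^1(A)=\sum\binom{-A\cdot e}{2}$. Now $A\cdot e=F\cdot e+G\cdot(-K-e)-2$, which gives the count.

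Now let $X$ be arbitrary. We show that $\mu_{F,G}$ has the same rank on $X$ as on $X^\circ$. Resolving a general anticanonical pencil on each surface gives genus one surfaces $Y$ and $Y^\circ$, and $Y^\circ$ has no reducible fibers. After exchanging $F$ and $G$ if necessary, Lemma \ref{bundle} gives bundles $V$ and $V^\circ$, with $\delta>0$.

No fiber of $Y$ splits as in Lemma \ref{bundle}(c). Its image in $X$ would consist of curves of negative self-intersection, so it would contain a $(-1)$-curve. But $X$ has finitely many $(-1)$-curves, and each lies in only one member of $|-K|$. Hence $R^1\pi_*V=0$.

Any reduction of $V$ along a $(-2)$-curve $N$ therefore has quotient a sum of copies of $\cO_N(-1)$. It preserves $R\pi_*V$, the rank and $\operatorname{ch}_2$, and it replaces $c_1$ by its reflection $c_1+(c_1\cdot N)N$. After finitely many reductions we reach a simple rigid bundle $V^+$ that is nonnegative on all $(-2)$-curves. It has $c_1(V^+)=w\,c_1(V)$ for an isometry $w$ fixing $K$.

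On $Y^\circ$ every exceptional class is a section. So $w^{-1}E_1,\dots,w^{-1}E_9$ are disjoint $(-1)$-curves, and contracting them gives $\pr2$. In the resulting basis, $V^\circ$ has the Chern character of $V^+$. Proposition \ref{genusone} gives $h^0(V^\circ)=h^0(V^+)=h^0(V)$, and Lemma \ref{bundle}(a) finishes the proof.
\end{proof}

For $G=E_0$ and $F$ big, the formula reads $s(F,E_0)=h^1(X^\circ,F+2E_0-E_1-\cdots-E_7)$. For general points, this is a single expression for the values found in \cite[Theorem I.6.1]{H2}, including the exceptional cases listed there.

\begin{thm}\label{type}
Let $X$ be the blow up of $n$ distinct points with $h^0(-K)\ge2$, and let $\Phi$ be the fixed part of $|-K|$. Let $F$ and $G$ be effective classes without fixed components. Then the rank of $\mu_{F,G}$ depends only on the configuration type, except possibly when
$$h^0(-K)=2,\qquad\Phi\ne0\qquad\text{and}\qquad F\cdot\Phi=G\cdot\Phi=0.$$
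In particular, the type determines the ranks of all multiplication maps when $n\le7$, when $n=8$ and $-K$ is nef, when the points are a complete intersection of two cubics, and when they lie on a conic.
\end{thm}

\begin{proof}
Let $X'$ have the same type as $X$. By Lemma \ref{basic} we may assume that $F$ and $G$ are nef, big and base point free, with $-K\cdot F\ge2$ and $-K\cdot G\ge2$. By Theorem \ref{six} we may assume $n\ge7$.

\medskip
\emph{Suppose first that the cubics through the points have no common factor.} By B\'ezout's theorem, $n\le9$ and no point is singular on all of them. So $\Phi=0$ and $-K$ is nef. For $n=7$, Theorem \ref{seven} applies. For $n=9$, let $Y=X$. For $n=8$, let $Y$ be the blow up of the base point of $|-K|$. Define $Y'$ in the same way.

The genus one surfaces $Y$ and $Y'$ have the same classes of $(-2)$-curves. This is clear for $n=9$. For $n=8$, each reducible fiber consists of a connected configuration of $(-2)$-curves of $X$ and one further component. The class of that component is $f$ minus the highest root of the configuration.

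Let $V$ and $V'$ be the bundles of Lemma \ref{bundle}. By Lemma \ref{modif}, the splitting type of a simple rigid bundle on a $(-2)$-curve is determined by its rank and $c_1$. So we can reduce $V$ and $V'$ in step, along corresponding curves, and their Chern characters remain equal. If the process does not terminate, then $h^0(V)=h^0(V')=0$ by Lemma \ref{bundle}(b). If it terminates and $\delta>0$, then $h^0(V)=h^0(V')$ by Proposition \ref{genusone}. If it terminates and $\delta=0$, we reach a line bundle of degree zero on every fiber component. Such a line bundle has $j+1$ sections if its class is $jf$ with $j\ge0$, and none otherwise. So in all cases $h^0(V)=h^0(V')$, and the ranks agree by Lemma \ref{bundle}(a).

\medskip
\emph{Now suppose that the cubics have a common factor.} We put $X$ in the conic case by one of two constructions.
\begin{description}
\item[(L)] A reduced conic $Q$ contains all the points except possibly $p_j$, and is not singular at $p_j$. Take $f=E_0-E_j$, and let $\Delta\in|2E_0-\sum_{i\ne j}E_i|$ be given by $Q$.
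\item[(C)] Four of the points are chosen, no three of them collinear. A line $\ell$ contains at most one of these four, and all of the other points. Take $f$ to be the class of the conics through the four points, and let $\Delta\in|-K-f|$ be given by $\ell$.
\end{description}
In both constructions $\Delta$ is a reduced chain. We claim that, after exchanging $F$ and $G$ if necessary, we can arrange $G\cdot\Delta>0$. Write $G=aE_0-\sum m_iE_i$.

If all the points lie on a conic, take it to be reduced. Use (L), with $m_j$ maximal among the points at which $Q$ is smooth. Then $G\cdot\Delta\ge m_j$, and $G\cdot\Delta\ge a$ if $m_j=0$.

If they do not lie on a conic and $h^0(-K)=2$, the common factor is a conic or a line. Then (L) or (C) applies with $\Delta=\Phi$, and the claim is our hypothesis.

Otherwise the common factor is a line $\ell$, and exactly three noncollinear points, say $p_1,p_2,p_3$, are off $\ell$. Try (L) with $j=1,2,3$, taking for $Q$ the union of $\ell$ and the line through the other two points. If $G\cdot\Delta=0$ each time, then $\sum_{p_i\in\ell}m_i=a$, and $G$ is orthogonal to $E_0-E_j-E_l$ for $1\le j<l\le3$. Choose $p_i\in\ell$ with $m_i>0$. Since $G$ is nef, $p_i$ is not collinear with two of $p_1,p_2,p_3$. So (C) applies to these four points, and $G\cdot\Delta=m_i>0$. This proves the claim.

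We next place $X$ and $X'$ in one irreducible family. In (L), record which points lie on each component of $Q$, and which pairs are collinear with $p_j$. (If the points do not determine $Q$, choose its second line generally.) In (C), record which points lie on the six lines joining the four chosen points, and which pairs lie on a common conic of the pencil. These data are determined by the type, so they agree for $X$ and $X'$.

The configurations with given data form an irreducible family. In (L), fix $Q$ and let $p_j$ vary. In (C), fix the four points. Then let $\ell$ vary in the linear system of lines through those base points and singular points of members of the pencil that it is required to contain. In both cases, each remaining point is either determined by the previous choices, or moves freely on a component of $Q$ or on $\ell$. The second point of a recorded pair is determined by the first. Our family is an open subset of the resulting irreducible variety. Join $X$ to $X'$ by an irreducible curve in it. Completing the normalization of this curve at either point gives an admissible deformation. So it suffices to show that $\mu_{F,G}$ has the same rank on both fibers of an admissible deformation of $X$.

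Suppose $G\cdot f\ge2$. Let $0\to A\to\pi^*P\to\cO(F)\to0$ be as in Lemma \ref{kernel}(b), and lift it by Proposition \ref{conic}(a). Let $\cA$ be the lift of $A$. By semicontinuity, $H^0(P)=H^0(F)$ on both fibers. Since $G\cdot\Delta>0$, Lemmas \ref{basic} and \ref{restr} give $h^1(G+jf)=0$ for $j\ge-1$, again on both fibers. So $\pi_*\cO(G)$ is globally generated, and on both fibers
$$\rk\mu_{F,G}=\chi(\pi^*P(G))-h^0(\cA(G)).$$
The bundle $A(G)$ is $\Delta$-rigid and nonnegative on the irreducible fibers. Proposition \ref{conic}(b) shows that the last term is constant.

Suppose $G\cdot f=1$. Let $M=\ker(H^0(G)\otimes\cO\to\cO(G))$, so that $\ker\mu_{F,G}=H^0(M(F))$. All cohomology of $M$ vanishes, so $H^1(\sEnd M)\cong H^2(M(-G))$. This group injects into $H^0(G)\otimes H^2(-G)$, which is zero because $(K+G)\cdot f<0$. Thus $M$ is rigid, and all its lifts are isomorphic. By Lemma \ref{lift}, the kernel of the evaluation map on $\cY$ is therefore constant on $\cD$. On an irreducible fiber the summands of $M$ have degree $0$ or $-1$, so Proposition \ref{conic}(b) applies to $M(F)$. This proves the main assertion.

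Finally, $h^0(-K)\ge3$ if $n\le7$ or if the points lie on a conic. In the excepted case $n\ge8$ and $-K\cdot\Phi=K^2-2<0$, so $-K$ is not nef. This gives the last sentence of the theorem.
\end{proof}

The class $E_0$ is never orthogonal to $\Phi$ in the excepted case. So the exception does not affect graded Betti numbers. It does affect other products, as we now show.

\begin{example}\label{eight}
Let $p_1,\dots,p_7$ lie on a smooth conic $Q$. Let $p_8$ be off $Q$, and off the lines joining two of the other points. The proper transform $N$ of $Q$ has $N^2=-3$, and $-K=N+f$ with $f=E_0-E_8$. A curve $\Gamma\ne N$ with $-K\cdot\Gamma\le0$ would be a fiber component disjoint from $N$, and there is none. So $N$ is the only curve of self-intersection less than $-1$. For $n\le8$ the classes of such curves determine the type \cite{GHM}. Hence all these configurations have the same type.

Let $E=E_1$ and $E'=E_0-E_1-E_8$, and put $F=-K+E$ and $G=-K+E'$. Both classes are nef, big and base point free. The curves orthogonal to $F$ are $N$ and $E$, and those orthogonal to $G$ are $N$ and $E'$. We show that for all large $m$:
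\begin{quote}
$s(mF,mG)=1$ if the line $p_1p_8$ is not tangent to $Q$, and $s(mF,mG)\ge2$ if it is.
\end{quote}

Let $X\to X_1$ and $X\to X_2$ be the contractions defined by $F$ and $G$, and let $o_i\in X_i$ be the image of $N$. The map $\psi:X\to X_1\times X_2$ is a closed embedding over the complement of $o=(o_1,o_2)$. By Serre vanishing, $s(mF,mG)$ is, for large $m$, the length of the cokernel of $\cO_{X_1\times X_2}\to\psi_*\cO_X$ at $o$.

Let $R$ be the complete local ring obtained by contracting $N$ alone. For a rational singularity with fundamental cycle $Z$, one has $\fm^j/\fm^{j+1}=H^0(\cO_Z(-jZ))$ \cite{Ar}. Thus $\fm_R^j/\fm_R^{j+1}=H^0(N,\cO(3j))$. Likewise the cotangent space of $o_1$ is $H^0(N+E,\cO(-N-E))$. It is identified with the cubic forms on $N$ that vanish at $u=N\cap E$. The cotangent space of $o_2$ is identified with those that vanish at $u'=N\cap E'$.

Suppose the line is not tangent. Then $u\ne u'$, and $q=E\cap E'$ is not on $N$. The completed stalk of $\psi_*\cO_X$ is $R\times k[[x,y]]$, where $x$ and $y$ are equations of $E$ and $E'$ at $q$. The image of $\cO_{X_1\times X_2}$ lies in the local subring $S=R\times_kk[[x,y]]$, which has codimension 1 and a cotangent space of dimension 6. A function vanishing at $o_1$ has differential at $q$ a multiple of $dx$. This multiple is zero exactly when the corresponding cubic form vanishes doubly at $u$. The same holds for $o_2$, $dy$ and $u'$. So an element of the kernel of the map on cotangent spaces gives a cubic form vanishing doubly at both $u$ and $u'$, and is zero. The map is therefore an isomorphism of 6-dimensional spaces. Hence the image is $S$, and the length is 1.

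Suppose the line is tangent. Then $N$, $E$ and $E'$ pass through one point $z$, and the completed stalk is $R$. Let $w$, $x$ and $y$ be their equations at $z$, and work modulo $\fm_z^4$. The image of $R$ is $k+(w)$, of dimension 7. A function vanishing at $o_1$ has the form $wxh$, where $h|_E$ lies in a fixed one-dimensional space, because $\cO_E(-N-E)$ is trivial. So such functions span at most two dimensions modulo $\fm_z^4$. The same holds for $o_2$. A product of two such functions lies in $\fm_z^4$. Hence the image of $\cO_{X_1\times X_2}$ has dimension at most 5, and the length is at least 2.
\end{example}

\begin{example}\label{nine}
The hypothesis $h^0(-K)\ge2$ cannot be dropped, even when $-K$ is nef. Let $D$ be a smooth cubic, with a flex as origin. Let $l$ be a large prime different from the characteristic, and identify the $l$-torsion of $D$ with $(\mathbf Z/l)^2$. Take $p_i=(1,a_i)$ for $1\le i\le9$, where the $a_i$ are distinct, their sum is 0, and no three of them sum to 0. This can be done with $a_6+a_7=a_8+a_9$, and also with $a_6+a_7\ne a_8+a_9$.

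Up to sign and multiples of $K$, the classes of square $-2$ orthogonal to $K$ are $E_i-E_j$ and $E_0-E_i-E_j-E_h$. By the choice of the $a_i$, no class of square $-2$ restricts trivially to $D$. So there are no $(-2)$-curves. Also $K|_D$ has order $l$, so $h^0(-mK)=\lfloor m/l\rfloor+1$ for $m\ge0$. All other nef classes have $h^1=0$ \cite[Theorem III.1]{H1}. Thus all these configurations have the same type.

Let $F=-K+E_8+E_9$ and $G=-K+E_6+E_7$. Both are nef, with three sections and degree 2 on $D$. The space $H^0(F+G+K)$ of cubics through $p_1,\dots,p_5$ has dimension 5. It is the sum of its subspaces $H^0(F)$ and $H^0(G)$, which meet only in the multiples of the equation of $D$. So the image of $\mu_{F,G}$ contains every section vanishing on $D$. Its cokernel is therefore that of
$$H^0(D,F)\otimes H^0(D,G)\to H^0(D,F+G),$$
which is $H^1(D,G-F)$ by the base point free pencil trick. Thus $s(F,G)=1$ if $a_6+a_7=a_8+a_9$, and $s(F,G)=0$ otherwise.
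\end{example}

\end{document}
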